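\documentclass[twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\begin{document}
\title{Reconnection Window and Exact Transmission in Chaotic Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the period-one chains of the quadratic nontwist map
reconnect at any kick strength $k$. Direct heteroclinic connections exist on
exactly one interval of the nonmonotonicity parameter $\alpha$, with the
integrable threshold strictly inside it. The fraction of particles transmitted
between the chains equals $1-1/(12k\alpha^2)$ if and only if $\alpha$ has
reached the upper end of this interval. For large $k$ the interval begins at
$\alpha\sim1/k$, far ahead of the integrable threshold.
\end{abstract}
\maketitle

Area preserving maps whose frequency has an extremum describe magnetic field
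lines in reversed shear, tracers in zonal flows, and particles in
accelerators \cite{HH,DGM,WAFM}. Their resonances come in pairs, one on each
side of the extremum. As a parameter varies, the separatrices of the two
chains reconnect and a new route opens across the pair. Howard and Hohs
\cite{HH} obtained the threshold of this process from an averaged
Hamiltonian. Near integrability, reconnection is accompanied by meandering
invariant curves \cite{Simo}.

Far from integrability the evidence has been mostly numerical. Corso and
Rizzato \cite{CR} observed that the manifolds of the saddles still realign
after the elliptic points have lost stability, and that transport then rises
sharply. They located the event by extrapolating the integrable threshold.
Later simulations also tied transmission to manifold crossings
\cite{Szezech}. Shinohara and Aizawa \cite{SA} proposed a numerical
reconnection criterion based on symmetric orbits, and Petrisor
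\cite{Petrisor} showed that saddles sharing a separatrix have equal actions.
For split manifolds, the action difference of two saddles is known to measure
a signed area or net flux \cite{MMP,YH,LT}. The closest result of this kind is
due to Chen, Lu and Xu \cite{CLX}. Under a twist condition, they identify the
action difference with the imbalance of two competing fluxes. They stress that
this gives only a lower bound on either flux, and does not locate the opening
of a channel.

Our aim is to settle these questions for the map of Refs.~\cite{HH,CR}, with
no restriction on the strength of the perturbation. The main new step is that
concavity of the force and of the frequency makes all tangencies of the direct
connections unfold in the same direction. Reconnection therefore starts once
and ends once. After it has ended, one of the competing fluxes vanishes
identically, and the transmission coefficient has a closed form.

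The map is
\begin{equation}
p_{n+1}=p_n-k\sin\phi_n,\qquad \phi_{n+1}=\phi_n+f(p_{n+1}),
\label{map}
\end{equation}
with $f(p)=p-\alpha p^2$ and $k,\alpha>0$. We put $x=\phi+\pi$, regarded as a
real variable, and write $g(x)=k\sin x$ and $\ell=1/\alpha$. One iteration
consists of a \emph{kick} $p\to p+g(x)$ followed by a \emph{drift}
$x\to x+f(p)$. The corners of the cell
\[
C=\{0<x<\pi,\ 0<p<\ell\}
\]
are fixed points. The corners $(\pi,0)$ and $(0,\ell)$ are elliptic for $k<4$
and unstable for $k>4$. The corners $P=(0,0)$ and $Q=(\pi,\ell)$ are saddles
with multipliers $\lambda>1$ and $1/\lambda$, where $\lambda+1/\lambda=2+k$.
The integrable threshold \cite{HH} is
\[
\alpha_t=(12k)^{-1/2}.
\]
Nothing is lost by considering only this pair of chains. The period-one pair
with $f(p)=2\pi m$ exists when $d^2=1-8\pi m\alpha>0$. Taking $d>0$ and
$\tilde p=d\,[p-(1-d)/(2\alpha)]$ reduces it to the present pair, with
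parameters $kd$ and $\alpha/d^2$.

A \emph{direct connection} is an orbit that stays in $C$ for all
$n\in\mathbb Z$. Both coordinates increase strictly along it, so it runs from
$P$ to $Q$. This definition excludes the secondary crossings, also seen in
Ref.~\cite{CR}, that occur after an excursion around a chain.

The particles that cross $p=0$ upward in one iteration fill, modulo $2\pi$,
the set
\[
E=\{0<x<\pi,\ -g(x)<p\le0\},
\]
of area $2k$. The \emph{transmission coefficient} $\tau$ is the fraction of
this area that reaches $p\ge\ell$ before returning to $p\le0$, by any route
and after any number of iterations. The \emph{direct flux} $\Phi$ is the area
of the part of $E$ that is kicked to $p\ge\ell$ before any drift takes it to
$x\ge\pi$.

We shall prove that \emph{for every $k>0$ there are numbers
$\alpha_-<\alpha_t<\alpha_+$ with the following four properties.}

\emph{(i) A direct connection exists if and only if
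$\alpha_-\le\alpha\le\alpha_+$.}

\emph{(ii) Let $\alpha^*$ be the unique root of
$\tan[1/(8\alpha)]=3k\alpha/2$ with $\alpha>1/(4\pi)$. Then}
\begin{equation}
\frac1{\sqrt{k^2+12k}}<\alpha_-\le\frac1k,\qquad
\frac1{4\pi}\le\alpha_+<\alpha^* .
\label{bounds}
\end{equation}
\emph{In particular, $\alpha_\pm/\alpha_t\to1$ as $k\to0$, whereas
$k\alpha_-\to1$ and $\alpha_+\to1/(4\pi)$ as $k\to\infty$.}

\emph{(iii) For all $\alpha$,}
\begin{equation}
\tau\ge1-\frac1{12k\alpha^2},
\label{law}
\end{equation}
\emph{with equality if and only if $\alpha\ge\alpha_+$.}

\emph{(iv) The direct flux is continuously differentiable in $\alpha$. It
vanishes for $\alpha\le\alpha_-$ and increases strictly afterwards. For all
parameters,}
\begin{equation}
0\le\frac{\Phi}{2k}-\Gamma\Big(\frac1{k\alpha}\Big)\le\frac{2\pi^2}{k},
\label{scaling}
\end{equation}
\emph{where $\Gamma(s)=\sqrt{1-s^2}-s\arccos s$ for $s\le1$ and
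$\Gamma(s)=0$ for $s>1$.}

We begin by isolating a single passage through the cell. Replace $g$ by zero
outside $[0,\pi]$ and $f$ by zero outside $[0,\ell]$. The resulting
\emph{cut map} is a bi-Lipschitz homeomorphism of the plane that preserves
area and orientation. A kick or drift starting in $C$ is the same for both
maps. The cut kick and the cut drift each preserve the open cross
\[
\Omega=\{0<x<\pi\}\cup\{0<p<\ell\}.
\]
The cross consists of $C$ and four arms: bottom ($p\le0$), left ($x\le0$), top
($p\ge\ell$) and right ($x\ge\pi$).

Neither coordinate ever decreases under the cut map. A forward orbit in
$\Omega$ therefore ends in the top arm, ends in the right arm, or remains in
$C$ and converges to $Q$. Denote the three sets of initial points by $\sT$,
$\sR$ and $W^s$. Likewise, let $\sB$, $\sL$ and $W^u$ be the sets of points
that come from the bottom arm, from the left arm, and from $P$. Each of
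$\sT,\sR,\sB,\sL$ is an increasing union of iterates of the interior of one
arm, so it is open and connected. The curves $W^u$ and $W^s$ are the iterates,
under the cut map, of the local branches in $C$ of the unstable manifold of
$P$ and the stable manifold of $Q$. They have zero area, and they intersect
exactly along the direct connections.

Orient $W^u$ away from $P$ and $W^s$ toward $Q$. Then \emph{$\sB$ lies
immediately to the right of $W^u$ and $\sL$ to its left, while $\sT$ lies
immediately to the left of $W^s$ and $\sR$ to its right.} To see this, take a
small rectangle in $C$ with a corner at $Q$. Near $Q$ the local stable
manifold is an increasing graph $p=h(x,\alpha)$, and so is its image under a
kick: their slopes at $Q$ are $k\lambda/(\lambda-1)$ and $k/(\lambda-1)$. An
orbit starting in the rectangle stays there until it leaves $C$. If it starts
off the graph it must leave, by the stable manifold theorem. A point above the
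graph stays above the corresponding graph at each kick and drift, including
the one by which it exits. It cannot then land at $x\ge\pi$, $p<\ell$, so it
belongs to $\sT$. Similarly, a point below the graph belongs to $\sR$. The
same argument applies backward in time at $P$, and iteration carries the
conclusion along both curves.

Parametrize $W^u$ as $z(t)=(x(t),p(t))$, with one iteration corresponding to
$t\to t+1$. For very negative $t$ we take $z$ analytic in $\lambda^t$ and
$\alpha$, with $x\sim\lambda^t$ and $p\sim k\lambda^t/(\lambda-1)$. Let $H$ be
the closed, 1-periodic set of those $t$ for which $z(t)\in W^s$. Suppose
$t_0\in H$ at $\alpha=\alpha_0$, and fix a large integer $N$. Near
$(t_0,\alpha_0)$ the function
\begin{equation}
\sigma(t,\alpha)=p(t+N)-h\big(x(t+N),\alpha\big)
\end{equation}
is analytic, because the orbit segments involved stay in $C$. The point $z(t)$
belongs to $\sT$, $W^s$ or $\sR$ according as $\sigma$ is positive, zero or
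negative.

The function $\sigma(\cdot,\alpha_0)$ cannot vanish on an interval. This is a
case of Ushiki's theorem \cite{Ushiki}, that the stable and unstable manifolds
of saddles share no arc if the map extends to a holomorphic automorphism of
$\mathbb C^2$, as (\ref{map}) does. We recall the reason. The complex unstable
manifold of $P$ and the complex stable manifold of $Q$ are injectively
immersed copies of $\mathbb C$. If they shared an arc, gluing them along all
their common germs would give a connected Riemann surface immersed in
$\mathbb C^2$. It would contain a copy of $\mathbb C$ that omits $Q$. By
uniformization it would be a sphere, which admits no nonconstant holomorphic
map into $\mathbb C^2$. Consequently \emph{$H$ is finite modulo 1.}

We come now to the property on which the rest depends. Follow a direct
connection $(x,p)$. Let $(\xi,\eta)$ be either a tangent vector transported
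along it, or the difference $(\tilde x-x,\tilde p-p)$ between a second direct
connection and the first. \emph{If $\xi$ and $\eta$ are both positive at some
time and tend to zero as $n\to+\infty$, then they are positive at all later
times.}

In both cases a kick acts as $\eta\to\eta+c\xi$ and a drift as
$\xi\to\xi+e\eta$. Here $c$ is the divided difference of $g$ at $x,\tilde x$
and $e$ is that of $f$ at $p,\tilde p$; for a tangent vector they are $g'(x)$
and $f'(p)$. The functions $g$ and $f$ are concave on $[0,\pi]$ and $[0,\ell]$
and vanish at the ends. Hence $c$ and $e$ do not increase with time, and
\begin{equation}
-\frac{g(x)}{\pi-x}\le c\le\frac{g(x)}x,\qquad
-\frac{f(p)}{\ell-p}\le e\le\frac{f(p)}p .
\label{concave}
\end{equation}
In the spirit of Sturm comparison, we measure $(\xi,\eta)$ against the
position relative to the two other corners of the cell, by means of
\[
w_1=p\,\xi+(\pi-x)\eta,\qquad w_2=(\ell-p)\xi+x\,\eta .
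\]
Their increments are
\begin{equation}
\begin{array}{c|cc}
 &\text{kick}&\text{drift}\\ \hline
w_1&[g+(\pi-x)c]\,\xi&-[f-pe]\,\eta\\
w_2&-[g-xc]\,\xi&[f+(\ell-p)e]\,\eta
\end{array}
\label{table}
\end{equation}
and all four brackets are nonnegative by (\ref{concave}).

Suppose positivity is first lost at a kick, which leaves $\xi>0\ge\eta$. Then
$c<0$ at this kick and at all later ones. We had $w_1>0$ before the kick, and
by (\ref{table}) the kick does not lower $w_1$. Nor does the next drift, since
$\eta\le0$. After that drift, $w_1>0$ and $\eta\le0$ force $\xi>0$. The next
kick therefore lowers $\eta$ strictly and does not lower $w_1$. By induction
$\eta$ is nonpositive and decreases at every later kick, so it cannot tend to
zero. If positivity is first lost at a drift, then $e<0$ from that moment on,
and the same induction with $w_2$ shows that $\xi$ cannot tend to zero. This
proves the property.

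It has two consequences. First, let $t<t'$ belong to $H$. The difference
$z(t'+n)-z(t+n)$ has positive components for very negative $n$ and tends to
zero as $n\to+\infty$. Thus \emph{$x(t)$ and $p(t)$ are strictly increasing on
$H$.} Since the local stable manifold is a graph, the intersection points
occur in the same order on $W^s$ as on $W^u$.

Second, suppose that $\sigma=\partial_t\sigma=0$ at $(t_0,\alpha_0)$. The
vector $(\xi_n,\eta_n)=z'(t_0+n)$ is then tangent to both manifolds. It has
positive components for very negative $n$ and decays exponentially in both
directions, so its components are positive for all $n$. We insert this in a
Melnikov-type sum. For any family of orbits that depends on $\alpha$ and
passes through the given one, put
$J_n=\xi_n\partial_\alpha p_n-\eta_n\partial_\alpha x_n$. Differentiating the
map, with $\partial_\alpha f=-p^2$, gives
\[
J_n-J_{n-1}=\eta_np_n^2 .
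\]
For the family $z(t_0+n)$ we have $J_{-\infty}=0$. For the family through
$(x_N,h(x_N,\alpha))$, with $x_N$ held fixed, we have $J_{+\infty}=0$. Because
$\eta_N=\xi_N\partial_xh$, the first value of $J_N$ minus the second equals
$\xi_N\partial_\alpha\sigma$. Therefore, \emph{at every tangency,}
\begin{equation}
\partial_\alpha\sigma=\frac1{\xi_N}\sum_{n=-\infty}^{\infty}\eta_np_n^2>0 .
\label{unfold}
\end{equation}

Equation (\ref{unfold}) prevents the realignment from reversing. Let $I_T$ be
the set of $\alpha$ for which $W^u$ meets $\sT$, and $I_R$ the set for which
it meets $\sR$. Both are open, and they cover $(0,\infty)$ because $H$ is
discrete. Take $\alpha_0\notin I_T$ at which $H$ is not empty. Then
$\sigma\le0$ near each point of $H$, so all these points are tangencies. By
(\ref{unfold}), every slightly larger $\alpha$ belongs to $I_T$. For slightly
smaller $\alpha$ we have $\sigma<0$ near these points. The remaining values of
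$t$ form a compact set modulo 1, and their points stay in $\sR$. Thus
$W^u\subset\sR$ for such $\alpha$.

This applies at every positive boundary point of $I_T$. Indeed, if $H$ were
empty there we would have $W^u\subset\sR$, which is an open condition on
$\alpha$. No component of $I_T$ can therefore have a finite right end. The
same reasoning with opposite signs applies to $I_R$. We shall see in a moment
that neither set is empty, so
\begin{equation}
I_T=(\alpha_-,\infty),\qquad I_R=(0,\alpha_+).
\label{rays}
\end{equation}
The argument also shows that direct connections exist at $\alpha_\pm$, if
these are positive and finite, and at no $\alpha$ outside
$[\alpha_-,\alpha_+]$. They exist throughout $I_T\cap I_R$, since the
connected curve $W^u$ cannot pass from $\sT$ to $\sR$ without meeting $W^s$.

We next relate this geometry to transport. The flux of an invariant subset of
$\Omega$ is the area of a measurable set containing one point of each of its
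orbits. By area preservation it does not depend on the choice of that set. For
$\sB$ we may choose $E$, and for $\sT$ the set $0<x<\pi$,
$\ell-g(x)\le p<\ell$. For $\sL$ and $\sR$ we choose $0<x\le f(p)$ and
$\pi\le x<\pi+f(p)$, with $0<p<\ell$. Thus $\sB$ and $\sT$ have flux $2k$,
while $\sL$ and $\sR$ have flux $\int_0^\ell f\,dp=\ell^2/6$.

The flux of $\sB\cap\sT$ is $\Phi$. Let $\Psi$ be the flux of $\sL\cap\sR$,
which is carried by the orbits that pass horizontally between the chains.
Adding the flux of $\sL\cap\sT$ to $\Phi$ gives $2k$, and adding it to $\Psi$
gives $\ell^2/6$. Hence
\begin{equation}
\Phi-\Psi=2k-\frac1{6\alpha^2}.
\label{balance}
\end{equation}
This is the form taken here by the action balance of
Refs.~\cite{MMP,YH,LT,CLX}. We can now add exactly when each term vanishes:
\begin{equation}
\Phi>0\iff\alpha\in I_T,\qquad \Psi>0\iff\alpha\in I_R .
\label{iff}
\end{equation}
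If $W^u$ meets $\sT$, then $\sB\cap\sT$ is a nonempty open set, and $\Phi>0$.
If it does not, the connected set $\sT$ lies wholly in $\sB$ or wholly in
$\sL$. In the first case $\Phi=2k$, and $\sB\cap\sR$ has no flux. That is
impossible, because $W^u$ meets $\sR$ and so $\sB\cap\sR$ is open and
nonempty. Hence $\sT\subset\sL$ and $\Phi=0$. The proof for $\Psi$ is the
same, with $\sT,\sB$ exchanged for $\sR,\sL$.

At $\alpha_t$, Eq.~(\ref{balance}) gives $\Phi=\Psi$. At least one of them is
positive, since $I_T$ and $I_R$ cover all $\alpha$. Both are therefore
positive. This justifies (\ref{rays}) and proves
$\alpha_-<\alpha_t<\alpha_+$.

To locate the ends of the window, take any direct connection and form
\[
\Theta=\tfrac12\sum_n g(x_n)\,[f(p_n)+f(p_{n+1})].
\]
Since $g(x_n)=p_{n+1}-p_n$, this is the trapezoidal sum for
$\int_0^\ell f\,dp$ with nodes $p_n$. Since $f(p_n)=x_n-x_{n-1}$, it is also,
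after regrouping, the trapezoidal sum for $\int_0^\pi g\,dx$ with nodes $x_n$.
Both sums can be compared exactly with their integrals. With
$\delta_n=f(p_n)/2$, which lies in $(0,\pi/2)$, we get
\begin{align}
\Theta&=\frac{\ell^2}6-\frac1{6\ell}\sum_n(p_{n+1}-p_n)^3,\label{trapf}\\
\Theta&=\sum_n\delta_n\cot\delta_n\int_{x_{n-1}}^{x_n}g\,dx .\label{trapg}
\end{align}
The increments of $p$ are at most $k$ and add up to $\ell$, so (\ref{trapf})
gives $(\ell^2-k^2)/6\le\Theta<\ell^2/6$. Equation (\ref{trapg}) gives
$\Theta<2k$, and therefore $\ell^2<k^2+12k$. Moreover $\delta_n\le\ell/8$, and
$\delta\cot\delta$ is decreasing. For $\ell<4\pi$ it follows that
$\Theta\ge2k(\ell/8)\cot(\ell/8)$, and therefore $3k/(2\ell)<\tan(\ell/8)$.

Every direct connection thus requires $(k^2+12k)^{-1/2}<\alpha<\alpha^*$. The
ends of the window are positive and finite, which completes (i), and they obey
the strict inequalities in (\ref{bounds}). If $k>\ell$, a single kick can jump
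over the cell, so $\Phi>0$. If $\ell/4>\pi$, a single drift can do so, and
$\Psi>0$. These two observations give the remaining inequalities. The limits
in (ii) follow because $\alpha^*/\alpha_t\to1$ as $k\to0$ and
$\alpha^*\to1/(4\pi)$ as $k\to\infty$.

We now return to the full map (\ref{map}), in which a particle that misses the
top of the cell may try again in a later cell. We claim that
\begin{equation}
\Phi\le2k\tau\le\Phi+\Psi .
\label{sandwich}
\end{equation}
The first inequality is immediate. For the second, consider a point of $E$
that is transmitted, but not directly. A drift takes it from $x_i<\pi$ to
$x_{i+1}\ge\pi$ with $0<p_{i+1}<\ell$. Its $x$ keeps increasing while
$0<p<\ell$, and no kick in $\pi\le x\le2\pi$ raises $p$. It must therefore
reach a first $x_j>2\pi$ with $p_{i+1},\dots,p_j$ all in $(0,\ell)$.

The reversal $\hat x_n=2\pi-x_{-n}$, $\hat p_n=p_{1-n}$ takes solutions of
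(\ref{map}) to solutions. It turns this segment into one that crosses $C$ from
the left arm to the right arm. Apart from a null set, $(2\pi-x_{j-1},p_j)$ is
thus a point of $\sL\cap\sR$ in the section of $\sL$ chosen above. The
assignment of this point to the initial one preserves area on each set where
$j$ is constant. It is also one to one, since the initial point is recovered
by following the orbit backward until $p\le0$. The indirectly transmitted area
is therefore at most $\Psi$, as claimed.

Combining (\ref{sandwich}) with (\ref{balance}) gives
\begin{equation}
\frac{\Psi}{2k}\le\tau-\Big(1-\frac1{12k\alpha^2}\Big)\le\frac{\Psi}{k}.
\end{equation}
Since $\Psi=0$ exactly for $\alpha\ge\alpha_+$, this proves (iii). In the
parameters $a=1/(8\pi\alpha)$ and $b=2k\alpha$ of the standard nontwist map
\cite{DGM}, the sufficient condition $\alpha\ge\alpha^*$ gives
\begin{equation}
\tau=1-\frac{4\pi a}{3b}\quad\text{if}\quad
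0<a<\tfrac12,\ \ b\ge\tfrac43\tan\pi a .
\end{equation}

It remains to describe how the direct flux grows inside the window. Let
$t_1<t_2$ be consecutive points of $H$. Because the intersections have the
same order on both curves, the arcs of $W^u$ and $W^s$ from $z(t_1)$ to
$z(t_2)$ contain no other intersection and bound a lobe in $\Omega$. The four
remaining pieces of the curves miss the boundary of this lobe and accumulate
at $P$ or $Q$, so they lie outside it. The lobe is to the right of one arc and
to the left of the other. It therefore lies in $\sB\cap\sT$ if its unstable
arc is in $\sT$, and in $\sL\cap\sR$ otherwise. We call lobes of the first
kind rising.

Conversely, a component of $\sB\cap\sT$ must border on one of these arcs,
since the discrete set $W^u\cap W^s$ cannot separate $\Omega$. That arc is an
unstable arc in $\sT$ or a stable arc in $\sB$. In either case its lobe is
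rising and is the component in question. So $\Phi$ is the total area of the
rising lobes in one period of $t$.

We compute these areas as in MacKay, Meiss and Percival \cite{MMP}. Let $F$
and $G$ be the primitives of the cut $f$ and $g$ that vanish at zero. An
iteration $(x,p)\to(x',p')$ satisfies $p'dx'-p\,dx=dS$, with
$S=p'(x'-x)-F(p')+G(x)$. Iterating the unstable arc backward and the stable
arc forward shows that a rising lobe has area
\[
\sum_n\big[S(z(t_2+n))-S(z(t_1+n))\big].
\]
Transversal connections depend smoothly on $\alpha$. Together with their
$\alpha$-derivatives they approach their limits exponentially, so we may
differentiate term by term. Along each of them
\[
\frac{dS}{d\alpha}=p_{n+1}\frac{dx_{n+1}}{d\alpha}
-p_n\frac{dx_n}{d\alpha}+\frac{p_{n+1}^3}3 .
\]
The first two terms telescope to zero, because $x_n$ tends to $0$ and $\pi$
for every $\alpha$. When all connections are transversal we obtain
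\begin{equation}
\frac{d\Phi}{d\alpha}=\int_{Y(\alpha)}p^2\,dp ,
\label{slope}
\end{equation}
where $Y(\alpha)$ is the union of the disjoint intervals $(p(t_1),p(t_2))$
over all rising lobes. Set $Y=\emptyset$ for $\alpha<\alpha_-$ and
$Y=(0,\ell)$ for $\alpha>\alpha_+$. By (\ref{balance}) and (\ref{iff}),
Eq.~(\ref{slope}) then holds outside the window too.

Tangencies cause no exception. Near one of them, (\ref{unfold}) shows that
$\sigma=0$ is the graph of an analytic function $\alpha(t)$, which is not
constant because $H$ is discrete. Tangencies are its critical points, so by
compactness they occur at finitely many $\alpha$. The flux $\Phi$ is
continuous by dominated convergence, since almost every point of $E$ keeps its
exit arm under a small change of $\alpha$. It suffices to show that the right
side of (\ref{slope}) is continuous as well.

Fix $\alpha_0$ in the window, consecutive points $t_1<t_2$ of its $H$, a value
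$t_*\in(t_1,t_2)$, and a level $p_*\in(p(t_1),p(t_2))$. For $\alpha$ near
$\alpha_0$ the point $z(t_*)$ keeps its exit arm. If the new $H$ is not empty,
its points $t_1'<t_*<t_2'$ adjacent to $t_*$ are close to points of the old
$H$ that are $\le t_1$ and $\ge t_2$, respectively. The ordering then gives
$p(t_1')<p_*<p(t_2')$. If the new $H$ is empty, all of $W^u$ has the exit arm
of $z(t_*)$. In either case, whether $p_*$ belongs to $Y$ is unchanged. This
covers almost every level, and continuity follows by dominated convergence.
Thus (\ref{slope}) holds for all $\alpha$, and its right side is continuous
and is positive for $\alpha>\alpha_-$.

For (\ref{scaling}), note that the points of $E$ that cross the cell in one
kick have area
\[
\int_0^\pi\max(k\sin x-\ell,0)\,dx=2k\,\Gamma(\ell/k).
\]
Any other point counted in $\Phi$ is first kicked to a point of $C$ with
$f(p)<\pi$. Since $f(p)\ge\frac12\min(p,\ell-p)$, such points occupy an area
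of at most $4\pi^2$. This completes (iv). It shows that for large $k$ the
direct channel opens on the scale $\alpha\sim1/k$. At the integrable threshold
one already has $\tau\ge\Gamma(\sqrt{12/k})$, which tends to 1.

Finally we apply the results at $k=5$, the main example of Ref.~\cite{CR},
where $\alpha_t\approx0.129$. Inner bounds on the window follow from the
symmetry $\hat x_n=\pi-x_{-n}$, $\hat p_n=\ell-p_{1-n}$. It exchanges bottom
with top and left with right, and it fixes the orbits through the indicator
points of Ref.~\cite{SA}. For $\ell=8$, the symmetric orbit with $x_0=\pi/2$
and $p_1=6.5$ has $x_1=\pi/2+39/32<\pi$ and $p_2=6.5+5\cos(39/32)>8.2$. It
lies in $\sB\cap\sT$. For $\ell=7.5$, the symmetric orbit with $p_1=3.75$ and
$x_1=\pi/2+15/16$ has $6.70<p_2<6.72$, and so $x_2>x_1+0.69>\pi$. It lies in
$\sL\cap\sR$. Together with (\ref{bounds}), these orbits give
\begin{equation}
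0.108<\alpha_-<0.125,\qquad 0.133<\alpha_+<0.149 .
\end{equation}

The two phase portraits of the diffusion in Ref.~\cite{CR}, at $\alpha=0.10$
and $0.16$, thus lie on opposite sides of the window. At $0.16$ we have
exactly $\tau=67/192\approx0.349$. At $0.10$ the direct flux is zero, and a
turnstile estimate \cite{MMP} bounds all other routes. Put
$\omega=1/(4\alpha)$ and $A=k/[2\sin(\omega/2)]$, and let $U$ be the region
$p<\ell/2-A\cos(x-\omega/2)$ of the cylinder. A kick followed by the rigid
shift $x\to x+\omega$ maps $U$ onto itself. The true drift differs from that
shift by $-\alpha(p-\ell/2)^2$. Each circle of constant $p$ with
$|p-\ell/2|<|A|$ meets $U$ in one arc, so the area leaving $U$ per iteration
is at most $2\alpha|A|^3/3$. If $|A|<\ell/2$, every transmitted particle must
leave $U$, and distinct particles have distinct first exit points. Hence
\begin{equation}
\tau\le\frac{\alpha k^2}{24\,|\sin(\omega/2)|^3}
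\quad\text{if}\quad k\alpha<|\sin(\omega/2)| .
\end{equation}
For $k=5$ and $\alpha=0.10$ this gives $\tau<0.122$. Transmission therefore
rises by a factor of more than $2.8$ between the two portraits.

In conclusion, the realignment of manifolds observed by Corso and Rizzato
takes place at every kick strength, over a single window of parameters. The
direct flux grows through the window with a continuous derivative, and beyond
it the transmission coefficient is exactly $1-1/(12k\alpha^2)$. The integrable
threshold is the point where the vertical and horizontal fluxes are equal. It
is never the onset of reconnection, and for large $k$ it exceeds the onset by
a factor asymptotic to $\sqrt{k/12}$. The coefficient $\tau$ refers to one
passage from $p\le0$ to $p\ge\ell$. The steady-state population measured in
Ref.~\cite{CR} also depends on the motion outside this layer, and we have not
computed it. Chains of higher period remain to be treated.

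\end{document}
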